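\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}

\begin{document}

\title[Invariant differential derivations]
{Invariant differential derivations\\ via the highest basic invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solomon's theorem describes the differential forms invariant under a
complex reflection group. Reiner and Shepler described the invariant forms
with values in the reflection representation: for a duality group, they
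constitute a free module over an exterior algebra, with basis the basic
derivations and their exterior derivatives. We give a short case-free proof
of this theorem. It rests on the fact that differentiation with respect to
the highest basic invariant is injective on invariant rational derivations,
which one sees along a single reflecting hyperplane. The proof uses neither
regular elements nor the Gutkin--Opdam Lemma.

We also reprove their companion theorem on generators for arbitrary
reflection groups. That argument uses the classification, but no computer.
\end{abstract}

\maketitle

\section{Introduction}

Solomon~\cite{Solomon} showed that the invariant differential forms of a
complex reflection group are an exterior algebra over the invariant
polynomials. Reiner and Shepler~\cite{RS} found the counterpart of this
result for \emph{differential derivations}, that is, vector-valued forms,
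and so settled a conjecture from Coxeter--Catalan
combinatorics~\cite{ARR}. We show here that their theorem follows quickly
from Solomon's. We begin with the classical facts that the proof needs.

\subsection*{Invariant theory of reflection groups}
Let $W$ be a finite group generated by reflections on $V=\CC^\ell$. Take a
basis $y_1,\ldots,y_\ell$ of $V$ with dual basis $x_1,\ldots,x_\ell$, and
let $S=\CC[x_1,\ldots,x_\ell]$, with fraction field $K$. By the theorem of
Shephard--Todd~\cite{ST} and Chevalley~\cite{Chevalley}, $S$ is free over
\[
A:=S^W=\CC[f_1,\ldots,f_\ell],
\]
where the \emph{basic invariants} $f_i$ are homogeneous and algebraically
independent. Write $\deg f_i=e_i+1$ with $e_1\le\cdots\le e_\ell$, and put
$h=\deg f_\ell$. The pointwise stabilizer of a reflecting hyperplane
$H=\ker l_H$ is cyclic, say of order $e_H\ge2$. Up to a nonzero scalar,
\begin{equation}\label{jacobian}
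J:=\det\Big(\frac{\del f_i}{\del x_j}\Big)=\prod_H l_H^{\,e_H-1};
\end{equation}
see~\cite[Thm.~6.42]{OT}.

\subsection*{Differential forms and derivations}
Let $\Omega=S\ot\wedge V^*$. For $I=\{i_1<\cdots<i_m\}$ contained in
$[\ell]=\{1,\ldots,\ell\}$, write $df_I=df_{i_1}\cdots df_{i_m}$.
Solomon's theorem says that
\begin{equation}\label{solomon}
\Omega^W=\bigoplus_{I\subseteq[\ell]}A\,df_I .
\end{equation}
We regard $\xi=\sum_i\xi_i\ot y_i$ in $K\ot V$ as the derivation
$\sum_i\xi_i\,\del/\del x_i$ of $K$, so that $\xi_i=\xi(x_i)$. It has
\emph{degree} $n$ if every $\xi_i$ is homogeneous of degree $n$. The
invariant polynomial derivations form a free $A$-module
\[
\Theta:=(S\ot V)^W=A\theta_1\oplus\cdots\oplus A\theta_\ell
\]
on homogeneous \emph{basic derivations} $\theta_k$ of degrees
$e_1^*\ge\cdots\ge e_\ell^*$.

\subsection*{Duality groups}
One calls $W$ a \emph{duality group} if it is irreducible and
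$e_k+e_k^*=h$ for all $k$. These are the irreducible well-generated
groups~\cite{OS}, but we use only the definition. The trivial group on a
line is not a duality group, since there $e_1=e_1^*=0$ and $h=1$.

\subsection*{Main theorems}
The differential derivations are the elements of the $\Omega$-module
\[
M:=S\ot\wedge V^*\ot V .
\]
It contains $S\ot V$ in exterior degree zero, and the exterior derivative
$d$ acts on it $W$-equivariantly through the first two factors. Set
\[
R:=\bigwedge\nolimits_A\{df_1,\ldots,df_{\ell-1}\}\ \subset\ \Omega^W .
\]
The main result of~\cite{RS} is the following.

\begin{theorem}[{\cite[Thm.~1.1]{RS}}]\label{main}
If $W$ is a duality group, then $M^W$ is a free $R$-module with basis
$\theta_1,\ldots,\theta_\ell,\ d\theta_1,\ldots,d\theta_\ell$.
\end{theorem}

Our proof expands everything in the forms $df_I$. Given an element of
$M^W$, we subtract an $R$-combination of the $d\theta_k$ to remove the
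terms containing $df_\ell$. Applying $d$ to the remainder then shows that
it is an $R$-combination of the $\theta_k$. Both steps come from one
property of the operator $\del/\del f_\ell$
(Proposition~\ref{bijective}).

The same expansion helps with the second theorem of~\cite{RS}.

\begin{theorem}[{\cite[Thm.~1.2]{RS}}]\label{generation}
For every complex reflection group $W$, the $\Omega^W$-module $M^W$ is
generated by $\theta_1,\ldots,\theta_\ell,\ d\theta_1,\ldots,d\theta_\ell$.
\end{theorem}

\begin{example}
Let $W$ be cyclic of order $h\ge2$ on a line, so $f_1=x^h$ and
$\theta_1=x\ot y$. The derivation $\del/\del f_1$ is
$\del_1=\frac1h x^{1-h}\ot y$, and $d\theta_1=df_1\,\del_1$. Applying
$\del/\del f_1$ to the coefficient of $f_1^n\theta_1=x^{1+nh}\ot y$ gives
$(1+nh)f_1^n\del_1$. This is a bijection from $A\theta_1$ to $A\del_1$,
because the exponent $1+nh$ is never zero. The same reason works in every
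rank.
\end{example}

\subsection*{Earlier work}
Reiner and Shepler prove Theorem~\ref{main} in two stages. They obtain
linear independence over $K$ by evaluating at a regular vector, supplied
by theorems of Springer~\cite{Springer} and Lehrer--Michel~\cite{LM}. They
then match the sum of the degrees of the proposed basis, in each exterior
degree, with the value predicted by the Gutkin--Opdam Lemma. De Concini and
Papi~\cite{DP} prove a version for real groups, modulo the invariants of
positive degree, by means of a Dunkl differential and a bilinear form. The
proof of Theorem~\ref{generation} in~\cite{RS} constructs explicit bases
case by case, with a long determinant argument for $G(r,p,\ell)$ and a
computer calculation for $G_{31}$.

The operator $\del/\del f_\ell$ is K.~Saito's \emph{primitive derivation},
and the bijection in Proposition~\ref{bijective} is known. It is due to
Saito~\cite{Saito93} for real groups. Hoge, Mano, R\"ohrle, and
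Stump~\cite[Prop.~3.15]{HMRS} obtain it for duality groups from the
discriminant matrix of Bessis~\cite{Bessis} and the flat coordinates of
Kato, Mano, and Sekiguchi~\cite{KMS}. Briggs~\cite{Briggs} constructs a
related $A$-linear isomorphism from a regular vector. We assume none of
these results. What we add is the direct proof of injectivity in
Lemma~\ref{injective} and the deduction of the two theorems. The tool in
that lemma, order of vanishing along a hyperplane, is standard in the
subject.

\subsection*{Outline}
Section~\ref{expansion-section} sets up the expansion,
Section~\ref{primitive-section} studies $\del/\del f_\ell$, and
Section~\ref{main-section} proves Theorem~\ref{main}. These three sections
use only the facts recalled above. Section~\ref{general-section}, which is
not needed for Theorem~\ref{main}, proves Theorem~\ref{generation}.
Section~\ref{remarks-section} has two consequences and a question.

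\section{Expanding in the basic invariants}\label{expansion-section}

Since $J\ne0$, there are unique $\del_1,\ldots,\del_\ell$ in $K\ot V$ with
$\del_j(f_i)=\delta_{ij}$. Each $\del_j$ is invariant of degree $-e_j$, and
$J\del_j$ is polynomial by Cramer's rule. Put
\[
\DD:=A\del_1\oplus\cdots\oplus A\del_\ell\ \subset\ (K\ot V)^W .
\]
Let $\nabla_j$ be the operator on $K\ot V$ that applies $\del_j$ to each
coefficient. The chain rule reads
\begin{equation}\label{chain}
\nabla_j\xi=\sum_i\del_j(\xi_i)\ot y_i,
\qquad\qquad
d\xi=\sum_j df_j\,\nabla_j\xi .
\end{equation}
The $df_I$ are a $K$-basis of $K\ot\wedge V^*$, so each $\psi$ in $M$ has a
unique expansion
\[
\psi=\sum_{I\subseteq[\ell]}df_I\,\psi_I
\qquad\text{with }\psi_I\in K\ot V .
\]
We call $\psi_I$ the \emph{coefficient} of $df_I$ in $\psi$.

\begin{lemma}\label{coefficients}
The coefficients of any $\psi$ in $M^W$ lie in $\DD$. In particular,
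$\nabla_j\Theta\subseteq\DD$.
\end{lemma}

\begin{proof}
Letting the last tensor factor of $\psi$ act on $f_j$ gives an invariant
polynomial form, namely $\sum_I\psi_I(f_j)\,df_I$. By~\eqref{solomon},
each $\psi_I(f_j)$ lies in $A$. Hence $\psi_I=\sum_j\psi_I(f_j)\,\del_j$
lies in $\DD$. For the second claim, take $\psi=d\theta$ with $\theta$ in
$\Theta$.
\end{proof}

\section{The primitive derivation}\label{primitive-section}

\begin{lemma}\label{injective}
If $W$ is irreducible and nontrivial, then $\nabla_\ell$ is injective on
$(K\ot V)^W$.
\end{lemma}

\begin{proof}
The derivation $\del_\ell$ has negative degree, so it is not polynomial,
whereas $J\del_\ell$ is. By~\eqref{jacobian}, it has a pole along some
reflecting hyperplane $H$. Choose coordinates in which a reflection of
order $e_H$ fixing $H$ multiplies $x_1$ by a root of unity and fixes
$x_2,\ldots,x_\ell$. Let $\nu$ be the order of vanishing along
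$H=\{x_1=0\}$, with $\nu(0)=\infty$. If $\xi$ is invariant, then $\xi(x_i)$
transforms as $x_i$ does under this reflection. So, for those $\xi(x_i)$
that are nonzero,
\begin{equation}\label{congruence}
\nu(\xi(x_1))\equiv1
\quad\text{and}\quad
\nu(\xi(x_i))\equiv0\ \text{ for } i\ge2
\pmod{e_H}.
\end{equation}
As $\nu(\del_\ell(x_i))\ge-\nu(J)=1-e_H$, this forces
$\nu(\del_\ell(x_i))\ge0$ for $i\ge2$. The pole is therefore in the first
coordinate: $\nu(\del_\ell(x_1))<0$.

Now let $\xi$ be invariant with $\nabla_\ell\xi=0$, and suppose that
$g=\xi(x_1)$ is nonzero. By~\eqref{congruence}, $n=\nu(g)$ is not zero, so
$\nu(\del g/\del x_1)=n-1$. Thus in
\[
0=\del_\ell(g)=\frac{\del g}{\del x_1}\,\del_\ell(x_1)
+\sum_{i\ge2}\frac{\del g}{\del x_i}\,\del_\ell(x_i)
\]
the first term has order less than $n$ and all others have order at least
$n$, which is impossible. Hence $\xi(x_1)=0$. The subspace
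$\{x\in V^*:\xi(x)=0\}$ is then nonzero and $W$-stable, so it is $V^*$, and
$\xi=0$.
\end{proof}

The duality hypothesis is used only in the next proof.

\begin{proposition}\label{bijective}
If $W$ is a duality group, then $\nabla_\ell:\Theta\to\DD$ is bijective,
and $\nabla_\ell\theta_1,\ldots,\nabla_\ell\theta_\ell$ is an $A$-basis of
$\DD$.
\end{proposition}

\begin{proof}
The map is injective and lowers degree by $h$. The free $A$-modules
$\Theta$ and $\DD$ have bases in degrees $e_k^*=h-e_k$ and $-e_k$,
respectively, so $\dim_\CC\Theta_{n+h}=\dim_\CC\DD_n$ for all $n$. Hence the
map is bijective.

Write $\del_j=\nabla_\ell\big(\sum_k a_k\theta_k\big)$ with $a_k$ in $A$
homogeneous of degree $e_k-e_j$. This degree is less than $h$, so $a_k$
does not involve $f_\ell$, and $\del_j=\sum_k a_k\nabla_\ell\theta_k$. Thus
the $\ell$ elements $\nabla_\ell\theta_k$ generate the free module $\DD$ of
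rank $\ell$, and so are a basis.
\end{proof}

\section{Duality groups and proof of Theorem~\ref{main}}\label{main-section}

Throughout this section $I$ runs over the subsets of $[\ell-1]$. We must
show that each $\psi$ in $M^W$ has a unique expression
\begin{equation}\label{goal}
\psi=\sum_{I,k}a_{I,k}\,df_I\,\theta_k+\sum_{I,k}b_{I,k}\,df_I\,d\theta_k
\qquad\text{with } a_{I,k},\,b_{I,k}\in A .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{chain}, the coefficient of $df_I\,df_\ell$ on the right side
of~\eqref{goal} is $\sum_k b_{I,k}\nabla_\ell\theta_k$. The corresponding
coefficient of $\psi$ lies in $\DD$ by Lemma~\ref{coefficients}. By
Proposition~\ref{bijective}, exactly one choice of the $b_{I,k}$ makes
these agree for all $I$. With this choice,
\[
\phi:=\psi-\sum_{I,k}b_{I,k}\,df_I\,d\theta_k=\sum_I df_I\,\phi_I
\]
is an element of $M^W$ with no terms containing $df_\ell$, and each
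$\phi_I$ lies in $\DD$.

Now $d\phi$ also lies in $M^W$, and its coefficient of $df_I\,df_\ell$ is
$(-1)^{|I|}\nabla_\ell\phi_I$. Lemma~\ref{coefficients} and
Proposition~\ref{bijective} give
\[
\nabla_\ell\phi_I\in\DD=\nabla_\ell\Theta ,
\]
so $\phi_I$ lies in $\Theta$ by Lemma~\ref{injective}. Hence
$\phi_I=\sum_k a_{I,k}\theta_k$ for unique $a_{I,k}$ in $A$.
\end{proof}

\section{Arbitrary groups and proof of Theorem~\ref{generation}}
\label{general-section}

Let $M^m=(S\ot\wedge^mV^*\ot V)^W$, and let $A_+$ be the ideal
$(f_1,\ldots,f_\ell)$ of $A$. For $D=\sum_j c_j\del_j$ with $c_j$ in $\CC$,
put $\nabla_D=\sum_j c_j\nabla_j$. The Euler derivation
$E=\sum_i x_i\ot y_i$ lies in $\Theta$ and satisfies $\nabla_DE=D$. It also
equals $\sum_j\deg(f_j)f_j\,\del_j$, so
\begin{equation}\label{euler}
e_k^*\,\theta_k=\sum_j\deg(f_j)\,f_j\,\nabla_j\theta_k .
\end{equation}
In this section the basic invariants need not be ordered by degree.

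\subsection*{Two directions suffice}
For a duality group, $\DD$ is obtained by differentiating $\Theta$ in one
direction. The following substitute holds in general.

\begin{lemma}\label{two}
For a suitable choice of basic invariants, there are $\CC$-linear
combinations $D_1,D_2$ of the $\del_j$ such that
\begin{equation}\label{two-eq}
\DD=\nabla_{D_1}\Theta+\nabla_{D_2}\Theta+A_+\DD .
\end{equation}
\end{lemma}

\begin{proof}
For a product of groups, take the union of the basic invariants of the
factors, the sum of their $D_1$, and the sum of their $D_2$. So we may
assume that $W$ is irreducible. Proposition~\ref{bijective} covers duality
groups, and $\nabla_DE=D$ covers $\ell\le2$. By the
classification~\cite{ST,OS}, two cases remain.

\smallskip\noindent
{\sf The groups $G(r,p,\ell)$ with $1<p<r$.}
Take $f_j=\sum_i x_i^{jr}$ for $j<\ell$ and
$f_\ell=(x_1\cdots x_\ell)^{r/p}$. The derivations
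$\eta_k=\sum_i x_i^{kr+1}\ot y_i$ for $k\ge0$ lie in $\Theta$, and the
chain rule gives
\[
(\nabla_{\ell-1}\eta_k)(f_j)=\frac{(kr+1)j}{j+k}\,\del_{\ell-1}(f_{j+k})
\qquad\text{when } j+k\le\ell-1 .
\]
So for $0\le k\le\ell-2$, the element $\nabla_{\ell-1}\eta_k$ is a nonzero
scalar multiple of $\del_{\ell-1-k}$ plus an $A$-combination of later
$\del_j$. Together with $\nabla_\ell E=\del_\ell$, these elements form a
basis of $\DD$. Take $D_1=\del_{\ell-1}$ and $D_2=\del_\ell$.

\smallskip\noindent
{\sf The group $G_{31}$.}
The $f_j$ have degrees $8,12,20,24$, and the $\theta_k$ have degrees
$29,17,13,1$. Comparing degrees,
\[
\nabla_4\theta_2\in c\,\del_1+\CC f_2\del_3+\CC f_1^2\del_4,
\qquad
\nabla_4\theta_3\in c'\del_2+\CC f_1\del_3+\CC f_2\del_4
\]
for scalars $c,c'$. To see that these are nonzero, we borrow
from~\cite[\S7]{RS} the idea of evaluating Euler's identity at a regular
vector. By~\cite[Thm.~1.2]{LM}, if $n$ divides as many of the $e_k+1$ as of
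the $e_k^*-1$, then some element of $W$ has an eigenvector $v$, lying on no
reflecting hyperplane, whose eigenvalue is a primitive $n$th root of unity.
This applies to $n=24$, and then $f_1,f_2,f_3$ vanish at $v$. No $\theta_k$
vanishes at $v$, since $\det(\theta_k(x_i))$ is a nonzero scalar multiple
of $\prod_H l_H$ by~\cite[\S2]{OS}. By~\eqref{euler}, no
$\nabla_4\theta_k$ vanishes at $v$ either, so $cc'\ne0$. As
$\nabla_3E=\del_3$ and $\nabla_4E=\del_4$, we may take $D_1=\del_3$ and
$D_2=\del_4$.
\end{proof}

\subsection*{Exterior degree at least two}
We use the de Rham--Saito division lemma~\cite{Saito76} in the following
form. Let $\omega$ be a product of $1$-forms $\omega_i$ in $\Omega$, and
suppose that its zero locus in $V$ is empty or has codimension greater than
$m$. Then every $m$-form in $\Omega$ annihilated by $\omega$ lies in
$\sum_i\omega_i\,\Omega$.

\begin{lemma}\label{higher}
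With basic invariants as in Lemma~\ref{two}, one has
$M^m=\sum_i df_i\,M^{m-1}$ for all $m\ge2$.
\end{lemma}

\begin{proof}
Assume $m\le\ell$, and call the right side $P$. Let $D_1,\ldots,D_\ell$ be
a generic basis of $\sum_j\CC\del_j$, and let $g_1,\ldots,g_\ell$ be the
dual basis of $F=\sum_j\CC f_j$. Then~\eqref{two-eq} holds, since spanning
$\DD/A_+\DD$ is an open condition. Put $\omega=dg_{m+1}\cdots dg_\ell$.

We first bound the zero locus of $\omega$. The map $(f_1,\ldots,f_\ell)$ is
finite, so its restriction to any subvariety of $V$ is generically an
immersion. The locus where its Jacobian matrix has rank $r$ therefore has
dimension at most $r$. Over that locus the fibers of
\[
Z=\{(v,[g])\in V\times\PP(F): dg\text{ vanishes at }v\}
\]
have dimension $\ell-r-1$, so $\dim Z\le\ell-1$. The $m$ generic linear
conditions $D_1(g)=\cdots=D_m(g)=0$ cut $Z$ down to dimension at most
$\ell-1-m$, and what remains projects onto the zero locus of $\omega$. Thus
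the division lemma applies.

By Lemma~\ref{coefficients}, the equation
$\omega\,\psi=dg_1\cdots dg_\ell\,\pi(\psi)$ defines an $A$-linear map
$\pi:M^m\to\DD$. Applying the division lemma to each component of $\psi$
and averaging over $W$ shows that $\ker\pi\subseteq P$. Hence $M^m/P$
embeds in $\DD/\pi(P)$. For $\theta$ in $\Theta$ we have
$d\theta=\sum_i dg_i\,\nabla_{D_i}\theta$, so
\[
\pi\big(dg_1\cdots\widehat{dg_j}\cdots dg_m\,d\theta\big)
=\pm\nabla_{D_j}\theta
\qquad\text{for } j=1,2 .
\]
The argument of $\pi$ lies in $P$ because $m\ge2$. Now~\eqref{two-eq} gives
$\DD=\pi(P)+A_+\DD$. By Nakayama's lemma, some $u$ in $1+A_+$ annihilates
$\DD/\pi(P)$, and hence $M^m/P$. Such a $u$ annihilates no nonzero
homogeneous element of a graded module, so $M^m=P$.
\end{proof}

\subsection*{Exterior degree one}
The last step is the Euler homotopy, which Swanson and Wallach~\cite{SW}
use in a similar way for coinvariant forms.

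\begin{proof}[Proof of Theorem~\ref{generation}]
By the Leibniz rule, the $\theta_k$ and $d\theta_k$ generate the submodule
$L=\Omega^W\Theta+\Omega^Wd\Theta$, which contains $M^0=\Theta$. By
Lemma~\ref{higher}, it suffices to show that $L$ contains $M^1$.

Let $\iota$ be contraction of forms with $E$, and let $\psi$ in $M^1$ have
polynomial degree $n$. Lemma~\ref{higher} gives
$d\psi=\sum_i df_i\,\psi_i$ with $\psi_i$ in $M^1$. By Cartan's formula,
\[
(n+1)\psi=d\iota\psi+\iota d\psi
=d(\iota\psi)-\sum_i df_i\,\iota\psi_i+\sum_i\deg(f_i)\,f_i\,\psi_i .
\]
Since $\iota\psi$ and the $\iota\psi_i$ lie in $\Theta$, this shows that
$M^1=(L\cap M^1)+A_+M^1$. The graded Nakayama lemma finishes the proof.
\end{proof}

\section{Remarks and questions}\label{remarks-section}

\subsection*{Regularity of $h$}
The regular vector that is an input to the proof of Theorem~\ref{main}
in~\cite{RS} is an output of ours. Let $W$ be a duality group, and let
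$v\ne0$ be a common zero of $f_1,\ldots,f_{\ell-1}$, so that
$f_\ell(v)\ne0$. By~\eqref{euler}, the invariants $e_k^*\theta_k(f_j)$ and
$hf_\ell\cdot(\nabla_\ell\theta_k)(f_j)$ agree at $v$. The matrix
$\big((\nabla_\ell\theta_k)(f_j)\big)$ is invertible over $A$ by
Proposition~\ref{bijective}. So
$\det(\theta_k(f_j))=J\det(\theta_k(x_i))$ is nonzero at $v$, and $v$ lies
on no reflecting hyperplane.

\subsection*{Duality is necessary}
Since $J\del_j$ is polynomial, Lemma~\ref{coefficients} gives
$M^\ell=df_{[\ell]}\,\DD$ for every $W$. If the conclusion of
Theorem~\ref{main} holds, then in top exterior degree it says that the
$\nabla_\ell\theta_k$ are a basis of $\DD$. Comparing degrees gives
$e_k+e_k^*=h$ for all $k$.

\subsection*{Can the classification be avoided?}
It enters the proof of Theorem~\ref{generation} only through
Lemma~\ref{two}. We do not know a case-free proof of that lemma.

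\end{document}
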